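\documentclass{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\Irr}{{\rm Irr}}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Aut}{{\rm Aut}}
\begin{document}
\begin{center}
{\bf Norms of non-regular generalized characters and\\ irreducible characters of small degree}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent {\bf INTRODUCTION AND NOTATION:} Throughout, $G$ is a
non-trivial finite group, $G^{\#}=G\setminus\{1\},$ and all characters
are complex. We write $\rho_G$ for the regular character, $k(G)$ for
the class number, and $b(G)$ for the largest degree of a member of
$\Irr(G).$ Restriction to a subgroup is indicated by a subscript.
Given a generalized character $\theta$ and a subset $X$ of $G,$ put
$$\sigma(X,\theta)=\sum_{g\in X}|\theta(g)|^{2}.$$
Our subject is the positive integer
$$m(G)=\min\{\sigma(G^{\#},\theta):
\theta\in\mathbb{Z}\Irr(G)\setminus\mathbb{Z}\rho_G\}.$$

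\medskip
Robinson showed in [7] that $m(G)\geq k(G)-1,$ and in [8],[9] that
$m(G)=|G|-b(G)^{2}$ for nilpotent $G.$ The strongest general estimate
known to us is the main theorem of his paper [10]:
$$m(G)\geq \frac{|G|}{b(G)}-1,$$
with equality precisely for Abelian groups and for Frobenius groups
with Abelian kernel. For more recent work, on generalized characters
with prescribed small values on $G^{\#},$ see Herbig [4].

\medskip
Here we bound $m(G)$ by means of the small character degrees instead.
Let $d(G)$ be the least positive integer $d$ such that
$$\bigcap_{\chi\in\Irr(G),\ \chi(1)\leq d}\ker\chi=1.$$
This is itself an irreducible character degree, so it divides $|G|$
and is at most $b(G).$ It is often far smaller than $b(G).$ Every finite
subgroup of ${\rm GL}_n(\mathbb{C})$ has $d(G)\leq n,$ and
$d(G_1\times G_2)=\max\{d(G_1),d(G_2)\},$ whereas $b$ is multiplicative.

\medskip
Some examples show what can be hoped for. Suppose that the prime $p$
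divides $|G|,$ and that non-identity $p$-elements have $p$-groups as
centralizers. By Brauer's characterization of characters, some
generalized character agrees on $G^{\#}$ with the characteristic
function of the set of $p$-elements (an observation of Robinson; see
[4, Theorem 2]). Thus $m(G)$ is at most the number of non-identity
$p$-elements. For $p\geq5$ and prime powers $q\geq4$ this gives
$$m(S_p)\leq (p-1)!\qquad\mbox{and}\qquad m({\rm PGL}_2(q))\leq q^{2}-1.$$
Since $d(S_p)=p-1$ and $d({\rm PGL}_2(q))=q-1,$ both upper bounds are
equal to $|G|/(d(G)+1),$ and $b(G)$ cannot be replaced by $d(G)$ in
Robinson's theorem for these groups. They are almost simple: each has a
unique minimal normal subgroup, which is non-Abelian simple. Our main
result is that the replacement can be made for every group which is
not almost simple.

\medskip
\noindent {\bf THEOREM 1:} \emph{Suppose that the non-trivial finite
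group $G$ is not almost simple. Then
$$m(G)\geq\frac{|G|}{d(G)}-1.$$
Equality holds when $G$ is Abelian or a Frobenius group with Abelian
kernel. In all other cases $m(G)\geq |G|/d(G).$}

\medskip
The last bound is also attained. Let $G=2^{p-1}\rtimes S_p$ be the Weyl
group of type $D_p,$ where $p$ is an odd prime. Then $d(G)\leq p,$ and
$G$ has $|G|/p$ elements of order $p,$ each generating its own
centralizer. Hence Theorem 1 yields the exact value $m(G)=|G|/p.$ By
contrast, the denominator in the bound of [10] is at least
$b(S_p)\geq\sqrt{p!/2^{p}}.$

\medskip
The next result has no exceptions. It shows that at most a factor of
$2$ is lost for almost simple groups, and that the bound of [10] is
strictly improved for them too.

\medskip
\noindent {\bf THEOREM 2:} \emph{For every non-trivial finite group $G$:}

\smallskip
\noindent (i) \emph{$m(G)\geq |G|/(2d(G));$}

\smallskip
\noindent (ii) \emph{$m(G)\geq |G|/n$ whenever $G$ has a faithful
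permutation representation of degree $n;$}

\smallskip
\noindent (iii) \emph{$m(G)$ is at least the sum of the degrees of the
faithful irreducible characters of $G.$ If $G$ is almost simple, this
sum is greater than $|G|/b(G)-1.$}

\medskip
In particular $m(S_n)\geq(n-1)!,$ where [10] gives only
$(n!)^{1/2+o(1)}.$ The faithful irreducible degrees of ${\rm PGL}_2(q)$
add up to $q^2-1.$ So the examples above have $m(S_p)=(p-1)!$ and
$m({\rm PGL}_2(q))=q^{2}-1,$ and (ii) and (iii) are sharp. We have not
determined the optimal bound in terms of $d(G)$ for almost simple
groups. It may be that $m(G)\geq|G|/(d(G)+1)$ always. Theorem 1 reduces
that question to almost simple groups, as $|G|\geq d(G)(d(G)+1).$

\medskip
We also obtain a stronger form of [10, Corollary 3]. For a subgroup
$H\neq1$ of $G,$ let $k_{+}(G,H)$ count those $\chi\in\Irr(G)$ which
are non-zero somewhere on $H^{\#}.$

\medskip
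\noindent {\bf COROLLARY 3:} \emph{Let $1\neq H\leq G,$ and put
$c=\max_{h\in H^{\#}}|C_G(h)|.$ Then $k_{+}(G,H)<2d(H)c.$ Unless $H$ is
almost simple, we have moreover
$$k_{+}(G,H)\leq\frac{d(H)(|H|-1)}{|H|-d(H)}\,c.$$}

\medskip
The classification of finite simple groups enters only through Lemma 6
below. It is not needed for Theorem 1 when all minimal normal subgroups
of $G$ are Abelian (in particular, when $G$ is solvable), nor for
Theorem 2 apart from its last sentence.

\begin{center}
{\bf PROOF OF THEOREM 1}
\end{center}

We need three lemmas. For a generalized character $\varphi$ and a
character $\xi$ of a finite group $H,$ put
$$Q(\varphi,\xi)=\xi(1)\langle\varphi,\varphi\rangle-
\langle\xi\varphi,\varphi\rangle
=\frac{1}{|H|}\sum_{h\in H}|\varphi(h)|^{2}(\xi(1)-{\rm Re}\,\xi(h)).$$
This is the quadratic form of the extended McKay--Cartan matrix of
$\xi,$ whose semi-definiteness is familiar from the McKay correspondence
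(see [1, Section 5]). The first expression is an integer and the second
has non-negative terms, which proves the following.

\medskip
\noindent {\bf LEMMA 4:} \emph{If $\varphi$ is non-zero somewhere
outside $\ker\xi,$ then
$$1\leq Q(\varphi,\xi)\leq
\frac{2\xi(1)}{|H|}\,\sigma(H\setminus\ker\xi,\varphi).$$
The factor $2$ may be omitted if $\xi$ is a permutation character.}

\medskip
The argument for the second lemma, multiplication by a character of
small degree, is in the spirit of Durfee and Jensen [3].

\medskip
\noindent {\bf LEMMA 5:} \emph{Let $1\neq L\lhd H,$ and suppose that no
element of $L^{\#}$ lies in the kernel of every character of $H$ of
degree at most $t.$ Then each $H$-orbit $\mathcal O$ on $\Irr(L)$
satisfies
$$\sum_{\kappa\in\mathcal O}\kappa(1)^{2}\leq\frac{t}{t+1}|L|.$$}

\noindent {\bf PROOF:} Put $\omega=\sum_{\kappa\in\mathcal O}\kappa(1)\kappa.$
We have $\mathcal O\neq\Irr(L),$ and every irreducible character of $L$
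occurs in some power of any given faithful character. Hence $H$ has a
character $\xi$ of degree at most $t$ such that $\xi_L\omega$ has a
constituent outside $\mathcal O.$ By $H$-invariance,
$\xi_L\omega=j\omega+\omega',$ where $j$ is an integer and $\omega'$ is a
non-zero character with no constituent in $\mathcal O.$ So $\omega'(1)$
is a positive multiple of $\omega(1).$ As $\xi_L\omega$ is contained in
$\xi_L\rho_L=\xi(1)\rho_L,$ we get
$\omega(1)\leq\omega'(1)\leq t(|L|-\omega(1)),$ as required.

\medskip
For a non-Abelian simple group $T,$ the number $d(T)$ is the least degree
of a non-trivial irreducible character.

\medskip
\noindent {\bf LEMMA 6:} \emph{If $T$ is non-Abelian simple, then
$|\Out(T)|<d(T).$}

\medskip
\noindent {\bf PROOF:} Always $d(T)\geq3.$ The alternating and sporadic
groups and the Tits group have $|\Out(T)|\leq2,$ except that
$|\Out(A_6)|=4<5=d(A_6).$ The remaining groups are of Lie type, with
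parameter $q=p^{f}.$ For these, the orders of the outer automorphism
groups and the degree bounds of Landazuri and Seitz [6] (both are
tabulated in [5, Chapter 5]) give the estimates below. For the finitely
many exceptions in [6], the estimates are read from [2].
$$\begin{array}{l|c|c}
T & |\Out(T)|\mbox{ at most} & d(T)\mbox{ at least}\\ \hline
{\rm PSL}_2(q),\ q\geq7,\ q\neq9 & (2,q-1)f & (q-1)/(2,q-1)\\
{\rm PSL}_n(q),\ n\geq3 & 2(q-1)f & q^{2}-1\\
{\rm PSU}_n(q),\ n\geq3 & 2(n,q+1)f & (q^{n}-q)/(q+1)\\
D_n,\ {}^2D_n\ (n\geq4),\ {}^3D_4,\ E_6,\ {}^2E_6 & 6(2,q-1)^{2}f & q^{4}\\
\mbox{all other types} & 2f & q+1
\end{array}$$
In each row the first number is smaller than the second (note that
$2f\leq q$).

\medskip
We turn to the theorem. If $G$ is Abelian, or Frobenius with Abelian
kernel, then $d(G)=b(G),$ and equality holds by [10]. So put $d=d(G),$
assume that $G$ is non-Abelian (that is, $d\geq2$), and suppose that
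$\theta$ is a generalized character with
$$0<\sigma(G^{\#},\theta)<\frac{|G|}{d}.$$
We must show that $G$ is almost simple or a Frobenius group with Abelian
kernel. Let $\Xi$ be the set of irreducible characters of degree at most
$d,$ let $S=\{g\in G^{\#}:\theta(g)\neq0\},$ and let
$N=\langle S\rangle\lhd G.$

\medskip
\noindent {\bf Step 1: First properties of $\theta$ and $N.$} We
normalize $\theta$ much as in [10]. Replacing it by
$\pm(\theta-\langle\theta,1\rangle\rho_G),$ we arrange that
$\langle\theta,1\rangle=0$ and $x=\theta(1)/|G|\geq0.$ The norm of
$\theta-x\rho_G$ is
$$\sum_{\psi\in\Irr(G)}(\langle\theta,\psi\rangle-x\psi(1))^{2}
=\frac{\sigma(G^{\#},\theta)}{|G|}<\frac1d\leq\frac12.$$
Hence no multiplicity $\langle\theta,\psi\rangle$ is negative, and
characters of equal degree have equal multiplicity. So $\theta$ is an
integer-valued character.

Let $\beta$ be the sum of the squares of the degrees of the irreducible
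characters which do not occur in $\theta.$ If $\psi$ does occur, then
$$\frac1d>\beta x^{2}+(\langle\theta,\psi\rangle-x\psi(1))^{2}
\geq\frac{\beta}{\beta+\psi(1)^{2}},$$
on minimizing over $x.$ Therefore
\begin{equation}
(d-1)\beta<\psi(1)^{2}\qquad\mbox{and}\qquad\beta<|G|/d.
\end{equation}

Lemma 4 gives the first three of the following statements.

\smallskip
\noindent (a) Every subgroup of index at most $d$ contains $N.$

\noindent (b) Every character of degree at most $d/2$ has $N$ in its
kernel.

\noindent (c) If $\chi\in\Xi$ and $N\not\leq\ker\chi,$ then
$Q(\theta,\chi)=1.$

\noindent (d) Every minimal normal subgroup of $G$ lies in $N.$

\smallskip
To prove (d), suppose that $M\lhd G$ and $M\cap N=1.$ The function
$\theta'(g)=|M|^{-1}\sum_{y\in M}\theta(gy)$ is the character of $G$ on
the $M$-fixed points of a module affording $\theta,$ and it agrees with
$\theta/|M|$ on $N.$ Thus $\theta^{2}=|M|\theta\theta'$ on all of $G,$
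and $|M|$ divides
$Q(\theta,\chi)=\langle\theta^{2}(\chi(1)-\chi),1\rangle$ for every
$\chi.$ By (c), $M=1.$

\medskip
\noindent {\bf Step 2: If all minimal normal subgroups of $G$ are
Abelian, then $G$ is a Frobenius group with Abelian kernel.} Put
$A=Z(N).$ If $M$ is minimal normal in $G,$ some $\chi\in\Xi$ is faithful
on $M.$ By (a), $N$ fixes each linear constituent of $\chi_M,$ so $N$
centralizes $M.$ By (d), $M\leq A.$ We call the characters $\chi\in\Xi$
with $A\not\leq\ker\chi$ \emph{colours}. It follows that the kernels of
the colours intersect trivially.

\medskip
For $\mu\in\Irr(A),$ let $G_\mu\geq N$ be its stabilizer. For a character
$\psi$ of $G,$ let $\psi_\mu$ be the character (possibly zero) of $G_\mu$
on the $\mu$-eigenspace of $A,$ so that
$$\psi_\mu(g)=\frac{1}{|A|}\sum_{a\in A}\overline{\mu(a)}\psi(ga).$$
On $N$ we have $\psi=\sum_\mu\psi_\mu,$ and each $\theta_\mu$ vanishes
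outside $N.$

For a colour $\chi,$ the constituents of $\chi_A$ form a $G$-orbit
$\Lambda(\chi)$ not containing $1.$ Together these orbits generate
$\Irr(A).$ For $\lambda\in\Lambda(\chi),$ let $R_{\chi,\lambda}$ be a
unitary representation affording $\chi_\lambda.$ Its degree
$e=e(\chi)$ satisfies $\chi(1)=e[G:G_\lambda].$ Since the sum of the
colours is faithful,
\begin{equation}
\mbox{if $g\in N$ and every $R_{\chi,\lambda}(g)$ is scalar, then $g\in A.$}
\end{equation}

Form a directed graph on $\Irr(A),$ with an edge of colour $\chi$ from
$\mu$ to $\mu\lambda$ for each $\lambda\in\Lambda(\chi).$ The stabilizer
of this edge in $G$ is $J=G_\mu\cap G_\lambda.$ Define its \emph{weight}
to be
\begin{multline}
e\langle\theta_\mu,\theta_\mu\rangle_J+
e\langle\theta_{\mu\lambda},\theta_{\mu\lambda}\rangle_J-
2\langle\theta_\mu\chi_\lambda,\theta_{\mu\lambda}\rangle_J\\
=\frac{1}{|J|}\sum_{g\in N}
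\|\theta_\mu(g)R_{\chi,\lambda}(g)-\theta_{\mu\lambda}(g)I\|^{2},
\end{multline}
where $\|X\|^{2}={\rm tr}(XX^{*}).$ Weights are non-negative integers,
and are constant on $G$-orbits of edges. The orthogonality relations for
$A$ give
$$\sum_\mu\sigma(N,\theta_\mu)=|G|\langle\theta,\theta\rangle,\qquad
\sum_{\mu}\sum_{\lambda\in\Lambda(\chi)}\sum_{g\in N}
\theta_\mu(g)\chi_\lambda(g)\overline{\theta_{\mu\lambda}(g)}
=|G|\langle\chi\theta,\theta\rangle.$$
An edge has $[G:J]$ conjugates, so we conclude from (c) that
\begin{equation}
\mbox{the weights of the orbits of edges of colour $\chi$ have sum }
2Q(\theta,\chi)=2.
\end{equation}

We claim that
\begin{equation}
\begin{array}{c}
\mbox{for every colour $\chi$ and every $\lambda\in\Lambda(\chi),$}\\
\mbox{$\theta_\lambda$ is non-zero and vanishes outside $A.$}
\end{array}
\end{equation}
The proof depends on whether the component $\theta_1$ belonging to the
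trivial character of $A$ is zero.

\medskip
\emph{Suppose first that $\theta_1\neq0.$} Call a colour $\chi$
\emph{anchored} if its edges starting at $1$ and its edges ending at $1$
have positive weight. These edges form two orbits. By (4) they then have
weight $1,$ and all other edges of that colour have weight $0.$ We show
that, for anchored $\chi$ and $\lambda\in\Lambda(\chi),$
\begin{equation}
\mbox{if $\mu\neq1$ and $\theta_\mu(h)\neq0,$ then
$R_{\chi,\lambda}(h)$ is scalar.}
\end{equation}
We may assume $e>1.$ As some weight is odd, $e$ is odd by (3). If
$\lambda^{2}=1,$ then $\det R_{\chi,\lambda}$ extends $\lambda$ to
$G_\lambda,$ and induces a character of $G$ of degree at most $d/3$
which is non-trivial on $A.$ This contradicts (b). So
$\lambda^{2}\neq1,$ and one of the edges $\mu\to\mu\lambda$ and
$\mu\lambda^{-1}\to\mu$ avoids the vertex $1.$ That edge has weight $0,$
and (3) gives (6).

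Now $\theta_1$ is a character of $G/A$ without trivial constituent, so it
is not a multiple of $\rho_{G/A}.$ Choose $g\in N\setminus A$ with
$\theta_1(g)\neq0.$ By (2), some $R_{\chi,\lambda}(g)$ is non-scalar, and
by (3) this colour $\chi$ is anchored. By (6), $\theta_\mu(g)=0$ for all
$\mu\neq1.$ The term of (3) indexed by $g$ now shows that every colour is
anchored. By (6) and (2), each $\theta_\mu$ with $\mu\neq1$ vanishes
outside $A.$ Finally, if $\theta_\lambda=0$ for some colour $\chi$ and
some $\lambda\in\Lambda(\chi),$ the edge $1\to\lambda$ has weight
$$e\langle\theta_1,\theta_1\rangle_{G_\lambda}
=\chi(1)\langle\theta_1,\theta_1\rangle_G\geq\chi(1)>1,$$
the last inequality coming from (b). This is impossible, so (5) holds.

\medskip
\emph{Suppose next that $\theta_1=0.$} Then $B=\{\mu:\theta_\mu=0\}$ is a
proper $G$-invariant subset of $\Irr(A)$ containing $1.$ Call a colour
$\chi$ \emph{active} if one of its edges, say $\mu\to\nu=\mu\lambda,$
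leaves $B.$ Repeated multiplication by $\lambda$ returns to $\mu,$ so some
edge of colour $\chi$ enters $B.$ Reversing that edge shows that
$\overline\chi$ is active too.

Edges entering or leaving $B$ have positive weight. By (4), the leaving
edges of an active colour $\chi$ therefore form a single orbit, of weight
$1.$ As $\theta_\nu$ vanishes outside $N\leq J,$ this weight is
$e[G_\nu:J]\langle\theta_\nu,\theta_\nu\rangle_{G_\nu}.$ Thus $e=1,$ the
character $\theta_\nu$ is irreducible, and there are exactly
$c=[G:G_\nu]$ leaving edges of colour $\chi.$ By Clifford theory,
$\theta_\nu$ induces an irreducible constituent $\psi$ of $\theta,$ and
$$\psi(1)^{2}\leq c^{2}[G_\nu:A]=c[G:A].$$
No character lying over $B$ occurs in $\theta,$ so $\beta\geq|B|[G:A].$
By (1), $c>(d-1)|B|.$

The initial vertices of these $c$ edges form a $G$-orbit
$B_0\subseteq B.$ Each vertex of $B_0$ starts $c/|B_0|>d-1$ of them, and
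starts at most $d$ edges of colour $\chi$ altogether. Hence every edge of
colour $\chi$ which starts in $B_0$ leaves $B,$ and $|B_0|=c/d>|B|/2.$
This last inequality shows that the orbit $B_0$ is the same for all
active colours.

Choose $\nu=\lambda_1\cdots\lambda_s\notin B,$ with
$\lambda_i\in\Lambda(\chi_i)$ for colours $\chi_i,$ and with $s$ as small
as possible. Each $\nu\lambda_i^{-1}$ lies in $B,$ so each $\chi_i$ is
active, and $\nu\lambda_1^{-1}\in B_0.$ If $s\geq2,$ the edge
$\nu\lambda_1^{-1}\to\nu\lambda_1^{-1}\lambda_2^{-1}$ has the active
colour $\overline{\chi_2},$ starts in $B_0,$ and stays in $B,$ a
contradiction. So $s=1$ and $B_0=\{1\},$ whence $B=\{1\}.$ Now every colour
is active, and so has $e=1.$ By (2), $N=A,$ and (5) holds again.

\medskip
By (5), $\theta_\lambda$ is a positive multiple of
${\rm Ind}_A^{G_\lambda}\lambda,$ so it contains $\chi_\lambda.$ Thus every
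colour $\chi$ is a constituent of $\theta.$ By (c),
$$\frac{1}{|G|}\sum_{g\in G}(\theta(g)^{2}+\theta(g))
(\chi(1)-{\rm Re}\,\chi(g))=1-\langle\theta,\chi\rangle\leq0.$$
All terms on the left are non-negative, because $\theta$ is
integer-valued. Each element of $S$ lies outside the kernel of some
colour, so $\theta=-1$ on $S.$

If $y\in G^{\#}$ commutes with $g\in S,$ the Abelian group
$E=\langle g,y\rangle$ satisfies
$|S\cap E|=\sigma(E^{\#},\theta)\geq m(E)=|E|-1,$ so $y\in S.$ It follows
in turn that $A^{\#}\subseteq S,$ that $S=N^{\#},$ and that
$C_G(g)\leq N$ for all $g\in N^{\#}.$ Also $N\neq G,$ since
$|S|<|G|/2.$ Hence $G$ is a Frobenius group with kernel $N.$ Each colour
$\chi$ is then induced from $N,$ and
$1=Q(\theta,\chi)=\chi(1)/[G:N].$ So $\chi_N$ is a sum of linear
characters for every colour, and $N$ is Abelian.

\medskip
\noindent {\bf Step 3: If $G$ has a non-Abelian minimal normal subgroup,
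then $G$ is almost simple.} Let $M=T_1\times\cdots\times T_n$ be such a
subgroup, with the $T_i$ simple. Put $T=T_1,$ $H=N_G(T)$ and
$o=|\Out(T)|.$ Some member of $\Xi$ is faithful on $M,$ and an irreducible
character of $M$ with $j$ non-trivial factors has degree at least
$d(T)^{j}\geq jd(T).$ With Lemma 6, this gives
\begin{equation}
d\geq nd(T)\geq n(o+1).
\end{equation}
Each $T_iC_G(T_i)$ has index at most $no,$ so contains $N$ by (a). Using
(d), we get $N=M\times C,$ where $C=C_N(M).$ Put
$L=T_2\times\cdots\times T_n\times C.$

\medskip
For $\tau\in\Irr(T),$ choose an irreducible character $\tilde\tau$ of the
stabilizer $\Aut(T)_\tau$ lying over $\tau,$ taking $\tilde1=1.$ Write
$\tilde\tau_T=f_\tau\tau.$ For $\tau\neq1$ we have
$f_\tau^{2}\leq o<\tau(1),$ and so $f_\tau\leq\tau(1)/2.$ We use these
characters to prove two facts. The first is that
\begin{equation}
\mbox{every $\chi\in\Xi$ has $M$ or $C$ in its kernel.}
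\end{equation}
Suppose not, and let $\gamma\neq1$ be an irreducible constituent of
$\chi_M.$ After identifying the $T_i$ suitably with $T,$ the stabilizer of
$\gamma$ in $\Aut(M)$ is a direct product of wreath products
$\Aut(T)_\tau\wr S_{n_\tau},$ where $\tau$ occurs $n_\tau$ times as a factor
of $\gamma.$ The tensor product of the corresponding characters
$\tilde\tau$ extends to this stabilizer. So $G_\gamma$ has a module $U$ on
which $C$ acts trivially and $M$ acts with character $f\gamma,$ where
$1\leq f\leq\gamma(1)/2.$ Let $W$ be the $\gamma$-homogeneous component of
a module affording $\chi.$ Then ${\rm Hom}_M(U,W)$ is a $G_\gamma$-module
of dimension $f\dim W/\gamma(1)\leq\frac12\dim W,$ on which $C$ acts
non-trivially. Inducing it to $G$ contradicts (b). This proves (8).

The second fact is that
\begin{equation}
\mbox{$H$ has a character $\xi$ with $n\xi(1)\leq d$ and
$N\cap\ker\xi=L.$}
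\end{equation}
Take $\chi\in\Xi$ faithful on $M,$ afforded by $V$ say, and let $\gamma$ be
an irreducible constituent of $\chi_M,$ with $j$ non-trivial factors. If
$j=1,$ then $V=\bigoplus_i[V,T_i],$ and by (8) the character of $H$ on
$[V,T]$ will do. If $j\geq2,$ let $\tau$ be a non-trivial factor of least
degree. By conjugating $\gamma,$ we may assume $\tau\in\Irr(T).$ Put
$l=[H:H_\tau].$ Each of the $nl$ conjugates of $\tau$ under $G$ is a factor
of a conjugate of $\gamma,$ so $\gamma$ has at least $nl/j$ conjugates.
Hence
$$d\geq\frac{nl\,\tau(1)^{j}}{j}\geq\frac{nl\,\tau(1)^{2}}{2}
\geq nl\,\tilde\tau(1).$$
Viewing $\tilde\tau$ as a character of $H_\tau$ through the action on $T,$
we may take $\xi={\rm Ind}_{H_\tau}^{H}\tilde\tau.$ This proves (9).

\medskip
Now write $N=N_1\times\cdots\times N_r,$ where the factors are
$T_1,\ldots,T_n,$ followed by $C$ if $C\neq1.$ If $r=1,$ then $N=T,$ and
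$G$ is almost simple by (d). We assume $r\geq2$ and derive a
contradiction.

Consider the $G$-invariant function
$$u(\alpha)=\frac{\langle\theta_N,\alpha\rangle}{\alpha(1)}
\qquad\mbox{on}\qquad\Irr(N)=\Irr(N_1)\times\cdots\times\Irr(N_r).$$
Since $\theta$ vanishes outside $N,$ we have $u(1_N)=0.$ Let $L_i$ be the
product of the factors other than $N_i,$ and let $H_i=N_G(N_i).$ The
\emph{$i$-line with label} $\kappa\in\Irr(L_i)$ is the set
$\Irr(N_i)\times\{\kappa\}.$ We call a line \emph{constant} if $u$ is
constant on it. We claim that
\begin{equation}
\mbox{the labels of the non-constant $i$-lines form exactly one
$H_i$-orbit.}
\end{equation}

Write $\theta_N=\sum_{\kappa\in\Irr(L_i)}\varphi_\kappa\times\kappa.$ The
line labelled $\kappa$ is constant if and only if $\varphi_\kappa$
vanishes on $N_i^{\#}.$ For an $H_i$-orbit $\mathcal O$ on $\Irr(L_i),$ let
$\theta_{\mathcal O}$ be the part of $\theta_{H_i}$ lying over
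$\mathcal O.$ It is cut out by an idempotent of $\mathbb{C}L_i,$ so it
vanishes outside $N.$ By orthogonality in $L_i,$
$$\sigma(N\setminus L_i,\theta)
=|L_i|\sum_\kappa\sigma(N_i^{\#},\varphi_\kappa)
=\sum_{\mathcal O}\sigma(N\setminus L_i,\theta_{\mathcal O}).$$
This number is positive, since $S\not\subseteq L_i,$ and is less than
$|G|/d.$ By (9) when $i\leq n,$ and by (8) when $N_i=C,$ each element of
$N\setminus L_i$ lies outside the kernel of some character of $H_i/L_i$
of degree at most $d/[G:H_i].$ Lemma 4, applied in $H_i,$ now shows that
every non-zero term of the last sum is at least $|G|/(2d).$ So there is
exactly one such term, which proves (10).

\medskip
Take a non-constant $1$-line, and consider the plane through it obtained
by letting the first two coordinates vary. By (10), the second
coordinates of the non-constant $1$-lines in this plane have the same
degree, and they are $G$-conjugate if $N_2=C.$ In either case they do not
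exhaust $\Irr(N_2),$ so the plane contains a constant $1$-line. Likewise,
the first coordinates of the non-constant $2$-lines in the plane have a
common degree $s.$ Comparing our two $1$-lines along the remaining
$2$-lines, and then using conjugacy under $H,$ we find that, for every
$\kappa\in\Irr(L),$
\begin{equation}
\mbox{$u(\tau\times\kappa)$ is the same for all $\tau\in\Irr(T)$ with
$\tau(1)\neq s.$}
\end{equation}

Suppose that $s=1.$ For each $y\in C_G(T),$ the function
$t\mapsto\theta(ty)$ is then constant on $T^{\#}$ (it is zero if
$y\notin L$). Expand the restriction of $\theta$ to $T\times C_G(T)$ as
$\sum_\nu\varphi_\nu\times\nu,$ with $\nu\in\Irr(C_G(T)).$ Each
$\varphi_\nu$ is constant on $T^{\#},$ and the constant is a rational
algebraic integer. These constants are not all zero, because
$S\not\subseteq L.$ Hence
$$\sigma(G^{\#},\theta)\geq(|T|-1)|C_G(T)|
\geq\left(1-\frac{1}{|T|}\right)\frac{|G|}{no}
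\geq\frac{|G|}{n(o+1)}\geq\frac{|G|}{d},$$
using $o+1\leq d(T)<|T|$ and (7). This is a contradiction.

So $s>1.$ Some $\tau\in\Irr(T)$ has degree other than $1$ and $s,$ for
otherwise $s$ would divide both $|T|$ and $|T|-1.$ By (11),
$u(1\times\kappa)=u(\tau\times\kappa)$ for all $\kappa.$ If this value
changed on altering a single coordinate $i\geq2,$ there would be two
non-constant $i$-lines whose labels have different degrees, contrary to
(10). Therefore $u(1\times\kappa)=u(1_N)=0$ for all $\kappa.$ So $u$
vanishes on every constant $1$-line, and the irreducible constituents of
$\theta_L$ form a single $H$-orbit.

Let $w$ be the sum of $\alpha(1)^{2}/|N|$ over the distinct irreducible
constituents $\alpha$ of $\theta_N.$ Counting the characters of $G$ which
lie over the other members of $\Irr(N)$ gives $\beta\geq(1-w)|G|.$ By (1),
$$w>1-\frac1d.$$

If $C=1,$ then $({\rm Ind}_H^G\xi)_H-\xi,$ with $\xi$ as in (9), is a
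character of $H$ of degree at most $d-1$ which is faithful on $L.$ Lemma 5
gives $w\leq(d-1)/d,$ a contradiction.

If $C\neq1,$ the irreducible constituents of $\theta_C$ form a single
$G$-orbit, which cannot be all of $\Irr(C).$ So $u$ has a zero on every
$r$-line, and vanishes on the constant ones. By (10), the irreducible
constituents of $\theta_M$ also form a single $G$-orbit. Applying Lemma 5
to both $M$ and $C,$ we obtain
$$w\leq\left(\frac{d}{d+1}\right)^{2}<1-\frac1d.$$
This final contradiction completes the proof of Theorem 1.

\medskip
\noindent {\bf PROOF OF THEOREM 2:} Choose $\theta$ with
$\sigma(G^{\#},\theta)=m(G),$ and $g\in G^{\#}$ with $\theta(g)\neq0.$ For
(i), apply Lemma 4 to an irreducible character of degree at most $d(G)$
whose kernel does not contain $g.$ For (ii), apply it to the permutation
character. For (iii), note that
$$m(G)=Q(\theta,\rho_G)=\sum_{\chi\in\Irr(G)}\chi(1)Q(\theta,\chi),$$
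where every $Q(\theta,\chi)$ is non-negative, and is at least $1$ when
$\chi$ is faithful. If $G$ is almost simple with socle $T,$ the squares of
the faithful degrees have sum $|G|-[G:T],$ so the faithful degrees have
sum at least $(|G|-[G:T])/b(G).$ By Lemma 6, $[G:T]<d(T)\leq b(G).$

\medskip
\noindent {\bf PROOF OF COROLLARY 3:} As in [10], column orthogonality
gives
$$k_{+}(G,H)\,m(H)\leq\sum_{\chi\in\Irr(G)}\sigma(H^{\#},\chi)
=\sum_{h\in H^{\#}}|C_G(h)|\leq(|H|-1)c.$$
Now bound $m(H)$ by Theorem 2(i) and by Theorem 1.

\medskip
\begin{center}
{\bf REFERENCES}
\end{center}

\medskip
\noindent [1] Benkart, G., Klivans, C., Reiner, V., \emph{Chip firing on
Dynkin diagrams and McKay quivers}, arXiv:1601.06849, (2016).

\medskip
\noindent [2] Conway, J.H., Curtis, R.T., Norton, S.P., Parker, R.A.,
Wilson, R.A., \emph{Atlas of Finite Groups}, Oxford University Press,
(1985).

\medskip
\noindent [3] Durfee, C., Jensen, S., \emph{A bound on the order of a
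group having a large character degree}, Journal of Algebra, {\bf 338},
(2011), 197--206.

\medskip
\noindent [4] Herbig, C., \emph{On generalized characters whose values on
nonidentity elements are sums of at most two roots of unity},
arXiv:2511.01782, (2025).

\medskip
\noindent [5] Kleidman, P., Liebeck, M., \emph{The Subgroup Structure of
the Finite Classical Groups}, London Mathematical Society Lecture Note
Series, {\bf 129}, Cambridge University Press, (1990).

\medskip
\noindent [6] Landazuri, V., Seitz, G.M., \emph{On the minimal degrees of
projective representations of the finite Chevalley groups}, Journal of
Algebra, {\bf 32}, (1974), 418--443.

\medskip
\noindent [7] Robinson, G.R., \emph{A bound on norms of generalized
characters with applications}, Journal of Algebra, {\bf 212}, (1999),
660--668.

\medskip
\noindent [8] Robinson, G.R., \emph{More bounds on norms of generalized
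characters with applications to $p$-local bounds and blocks}, Bulletin of
the London Mathematical Society, {\bf 37}, (2005), 555--565.

\medskip
\noindent [9] Robinson, G.R., \emph{On generalized characters of nilpotent
groups}, Journal of Algebra, {\bf 308}, (2007), 822--827.

\medskip
\noindent [10] Robinson, G.R., \emph{On the minimal norm of a non-regular
generalized character of an arbitrary finite group}, arXiv:0902.1312,
(2009).
\end{document}
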